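\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title{Explicitly solvable power-law fragmentation equations with growth or decay: the complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all fragmentation equations with power-law coefficients, a nonconstant fragmentation rate and growth or decay, whose Green's function has a closed form away from the influence of the boundary. There are four families. For all other exponents, Green's function satisfies no algebraic differential equation in time. We also solve the boundary value problem with constant growth rate, previously solved for integer values of a parameter, for all values of that parameter.
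\end{abstract}

\section{Introduction}\label{sec1}

Clusters that break up often gain or lose mass between the breakups. Cells and plankton aggregates grow, while reacting solid particles dissolve or burn. The density $u(x,t)$ of clusters of size $x\in\R_+=(0,\infty)$ is then modelled by
\begin{equation}\label{gf}
u_t\pm(r(x)u)_x=-a(x)u+\int_x^\infty a(y)b(x,y)u(y,t)\,dy,
\end{equation}
with the upper sign for growth and the lower one for decay, see \cite{BLL}. We consider the power-law coefficients
\begin{equation}\label{pl}
r(x)=kx^\gamma,\qquad a(x)=ax^\alpha,\qquad b(x,y)=\frac{\nu+2}{y}\Bigl(\frac xy\Bigr)^\nu,
\end{equation}
where $a,k>0$, $\alpha\ne0$, $\gamma\in\R$ and $\nu>-2$. This includes the usual range $\gamma\ge0$, $-2<\nu\le0$.

For pure fragmentation, Ziff and McGrady \cite{ZM,MZ} expressed the solutions through Kummer's function. The decay problem with $\gamma=1-\alpha=-\nu$ was solved by Huang, Edwards, Levine and Guo \cite{HEL,HGEL}. Escobedo \cite{Es} found hypergeometric solutions of the growth problem with $\gamma=1+\alpha$ and a uniform kernel. The work closest to ours is that of Banasiak, Poka and Shindin \cite{BPS}, who treated $\gamma=1$ and $\gamma=1-\alpha=-\nu$ by one method. In the second case, growth with $\alpha>0$ requires a boundary condition at $x=0$. Their theorem in \cite[Appendix B.3]{BPS} solves this problem by means of Hermite polynomials when $m=1+1/\alpha$ is an integer. A nonlocal boundary condition for $m=2$ was added in \cite{BPS2}.

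Two questions remain: whether $m\in\mathbb N$ is needed, and whether there are explicit solutions for the other exponents in \eqref{pl}. We answer both. Theorem \ref{thB} gives Green's function of the boundary value problem for every real $m>0$. Theorem \ref{thA} shows that exactly four families of exponents admit a closed form. They are the three above and an elementary fourth one.

The proof that the list is complete combines classical tools: Riemann's function, a theorem of Hurwitz \cite{Hu} on power series solutions, a residue of a WKB series in the spirit of Voros \cite{Vo}, and Ramis's theorem on Stokes maps \cite{vdPS}. Stokes maps have been used to study differential transcendence in a parameter by Dreyfus \cite{Dr}.

\section{Preliminaries}\label{sec2}

\subsection{Green's function}
By Green's function $G(x,y,t)$ we mean the minimal nonnegative solution of \eqref{gf} with the initial datum $\delta_y$. It is the sum of the Dyson--Phillips series, whose $j$th term counts the clusters produced by $j$ successive breakups. Nothing enters through the end points of $\R_+$. For growth with $\gamma<1$ and $\alpha>0$, this corresponds to the boundary condition $ru\to0$ as $x\to0^+$ of \cite{BPS}. Other initial data are obtained by superposition.

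The characteristics solve $\dot x=\pm kx^\gamma$. Let $X(t)$ be the one starting at $y$. As long as it stays in $\R_+$,
\begin{equation}\label{split}
G(x,y,t)=\exp\Bigl\{-\int_0^t aX(s)^\alpha ds\Bigr\}\delta_{X(t)}(x)+g(x,y,t),
\end{equation}
where the density $g$ vanishes for $x>X(t)$.

Let $\Omega$ be the set of $(x,y,t)$, $t>0$, such that $X$ stays in $\R_+$ on $[0,t]$ and $(x,t)$ lies on a characteristic starting at a point of $(0,y)$. For decay, and for growth with $\gamma=1$, the density $g$ vanishes outside $\Omega$. For growth with $\gamma<1$, the set $\Omega$ omits the points reached by characteristics from $x=0$. For growth with $\gamma>1$, it omits the times after the blow-up of $X$.

\subsection{The four families}
As in \cite{BPS}, we use the variables $z=ax^\alpha$ and $z_0=ay^\alpha$. We put
\[
\beta=\pm k\alpha a^{\frac{1-\gamma}{\alpha}},\qquad \mu=\frac{\gamma+\alpha-1}{\alpha},\qquad q=\frac{\gamma+\nu}{\alpha},\qquad n=\frac{\nu+2}{\alpha}.
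\]
Here $\beta$ carries the sign from \eqref{gf}, and $\beta n\ne0$. The families are
\[
\begin{array}{rlll}
\text{(I)}&\gamma=1,&\text{that is,}&\mu=1;\\
\text{(II)}&\gamma=1-\alpha=-\nu,&\text{that is,}&\mu=q=0;\\
\text{(III)}&\gamma=1+\alpha,&\text{that is,}&\mu=2;\\
\text{(IV)}&\gamma=2+\alpha=-\nu,&\text{that is,}&q=0,\ n=-1.
\end{array}
\]

\subsection{Closed forms}
An analytic function $F(t)$ is \emph{differentially algebraic} if $Q(t,F,F',\dots,F^{(d)})=0$ for some nonzero polynomial $Q$. This class contains the elementary and elliptic functions, the Painlev\'e transcendents, and the hypergeometric, Bessel and Heun functions with parameters independent of $t$. It is closed under arithmetic operations, composition, inversion, and differentiation and integration in $t$, see \cite{Ru}. Thus it contains every finite formula built in this way, and we take it as the meaning of ``closed form''.

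\section{Model equation}\label{sec3}

Let $\mathcal Z(\zeta,t)$ solve $\dot z=\beta z^\mu$, $z(0)=\zeta$, and put
\[
Z(t)=\mathcal Z(z_0,t),\qquad E(t)=\Bigl(\frac{Z(t)}{z_0}\Bigr)^{\mu-q}\exp\Bigl\{-\int_0^tZ(s)ds\Bigr\}.
\]
Then $\dot E=-p(Z)E$, where $p(z)=z+\beta(q-\mu)z^{\mu-1}$. Consider the following problem for $V(z,z_0,t)$:
\begin{gather}
V_{zt}+\beta z^\mu V_{zz}+\beta qz^{\mu-1}V_z+zV_z+nV=0,\label{model}\\
V(z,z_0,0)=1,\qquad V(Z(t),z_0,t)=E(t).\label{data}
\end{gather}
Its domain $\mathcal D$ consists of the points $(\mathcal Z(\zeta,t),z_0,t)$, $t>0$, for which the characteristics from $\zeta$ and from $z_0$ stay in $\R_+$ on $[0,t]$. It is open and connected, and it contains the image of $\Omega$.

\begin{lemma}\label{lmV}
Problem \eqref{model}--\eqref{data} has a unique solution. It is analytic in $\mathcal D$ and satisfies
\begin{equation}\label{adj}
\partial_{z_0}\bigl(\beta z_0^\mu V_{z_0}-V_t-p(z_0)V\bigr)+nV=0.
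\end{equation}
Moreover, in $\Omega$,
\begin{equation}\label{gV}
g(x,y,t)=-a\alpha\,y^{\alpha-\nu-1}x^\nu\,V_z(ax^\alpha,ay^\alpha,t).
\end{equation}
\end{lemma}

\begin{proof}
(a) In the coordinates $(\zeta,t)$, equation \eqref{model} reads $V_{\zeta t}+p(\mathcal Z)V_\zeta+n\mathcal Z_\zeta V=0$. The problem is therefore equivalent to
\begin{equation}\label{volt}
V(\zeta,t)=E(t)-n\int_{z_0}^\zeta\!\int_0^t e^{-\int_s^tp(\mathcal Z(\eta,s'))ds'}\mathcal Z_\eta(\eta,s)V(\eta,s)\,ds\,d\eta .
\end{equation}
The $j$th term of the Neumann series is $O(C^j/j!^2)$, locally uniformly and also for nearby complex values of the variables. This gives existence, uniqueness and analyticity. Conditions \eqref{data} say that $V$ is Riemann's function of this hyperbolic equation. Hence it satisfies the adjoint equation in the coordinates of its pole \cite[Chapter V]{CH}. Since the coefficients of \eqref{model} do not depend on $t$, the adjoint equation is \eqref{adj}.

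(b) Define $g$ by \eqref{gV} and $G$ by \eqref{split}. Since $\alpha(\mu-q)=\alpha-\nu-1$, the second condition in \eqref{data} gives
\[
\int_x^\infty\eta^{\alpha-\nu-1}G(\eta,y,t)\,d\eta=y^{\alpha-\nu-1}V,\qquad x<X(t).
\]
With this expression for the gain term, \eqref{gf} becomes \eqref{model}, and $g=0$ at $t=0$. A point of $\Omega$ is influenced only by the compact region between its own characteristic and $X$. The coefficients are bounded there, so Duhamel's equation has only one bounded solution $g$, namely the one given by the Dyson--Phillips series.
\end{proof}

\section{Classification of the solvable models}\label{sec4}

Put $\phi(t)=Z(t)^{-\mu}\int_0^tZ(s)^\mu ds$, and let $A,B\in\C$ satisfy $A+B=q-1+1/\beta$ and $AB=n/\beta$.

\begin{theorem}\label{thA}
Consider \eqref{gf}--\eqref{pl} with either sign.

\emph{(a)} In the families \emph{(I)}, \emph{(II)} and \emph{(IV)}, we have in $\Omega$
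\begin{equation}\label{sol1}
g=a(\nu+2)y^{\alpha-\nu-1}x^\nu\,E\,\phi\;{}_1F_1\bigl(n+1;2;\phi\,(Z-z)\bigr).
\end{equation}
In the family \emph{(III)}, we have in $\Omega$
\begin{multline}\label{sol2}
g=a(\nu+2)y^{\alpha-\nu-1}x^\nu\,t\,(1-\beta z_0t)^{A+B}\\
\times{}_2F_1\bigl(A+1,B+1;2;\beta t(z_0-z+\beta zz_0t)\bigr).
\end{multline}
In particular, $g$ is differentially algebraic in $t$ there.

\emph{(b)} Suppose that $(\alpha,\gamma,\nu)$ belongs to none of these families. Then, for almost every $(x,y)$, the function $t\mapsto g(x,y,t)$ is not differentially algebraic on any interval contained in $\{t:(x,y,t)\in\Omega\}$.
\end{theorem}

\begin{proof}[Proof of \emph{(a)}]
Let $V=EF(\chi)$ with $\chi=\phi(Z-z)$. If $F(0)=1$, then \eqref{data} holds. Using $\dot\phi=1-\beta\mu Z^{\mu-1}\phi$, we find that the left-hand side of \eqref{model}, divided by $E$, equals
\begin{multline*}
-\bigl[\chi F''+(1-\chi)F'-nF\bigr]+\beta q\phi\,(Z^{\mu-1}-z^{\mu-1})F'\\
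+\beta\phi^2\bigl[z^\mu-Z^\mu-\mu Z^{\mu-1}(z-Z)\bigr]F''.
\end{multline*}
The first term vanishes for $F={}_1F_1(n;1;\cdot)$. The other two vanish if $\mu=1$ or $\mu=q=0$. They also vanish if $q=0$ and $n=-1$, since then $F=1-\chi$. Now \eqref{gV} gives \eqref{sol1}.

If $\mu=2$, then $Z=z_0/(1-\beta z_0t)$ and $E=(1-\beta z_0t)^{A+B-1}$. We take $V=EF(\chi)$ with $\chi=\beta t(z_0-z+\beta zz_0t)$. This $\chi$ vanishes for $t=0$ and for $z=Z$, and $1-\chi=(1-\beta z_0t)(1+\beta zt)>0$ in $\mathcal D$. The left-hand side of \eqref{model} equals
\[
-\beta E\bigl[\chi(1-\chi)F''+(1-(A+B+1)\chi)F'-ABF\bigr].
\]
Hence $F={}_2F_1(A,B;1;\cdot)$, and \eqref{sol2} follows.
\end{proof}

Part (b) is proved in Appendix \ref{appA}.

\paragraph{Remark.} For (I) and (II), formula \eqref{sol1} is that of \cite{BPS,HEL,HGEL}. Formula \eqref{sol2} comes from the classical Riemann function of the Euler--Poisson--Darboux equation, and for growth with a uniform kernel it is in \cite{Es}. We include these cases to make the list complete. In (IV), the Kummer function in \eqref{sol1} equals $1$.

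\paragraph{Example.} Take binary fragmentation with $r(x)=k$, so that $\gamma=\nu=0$. By Theorem \ref{thA}, a closed form exists precisely for $\alpha\in\{1,-1,-2\}$. For $\alpha=-2$ and decay, we have $X=y-kt$ and, for $t<y/k$,
\[
G(x,y,t)=e^{-\frac{at}{yX}}\Bigl[\delta_X(x)+\frac ak\Bigl(\frac1{X^2}-\frac1{y^2}\Bigr)\mathbf 1_{\{x<X\}}\Bigr].
\]

\section{Solution to the model with constant growth rate}\label{sec5}

We now solve the growth problem in the family (II) outside $\Omega$ as well. Here $\alpha>-1$, and the growth rate is constant in the variable $z$. Put
\[
m=\frac{1+\alpha}{|\alpha|},\qquad \sigma=\sqrt{ak|\alpha|},\qquad s=\frac{ax^\alpha}\sigma,\qquad s_0=\frac{ay^\alpha}\sigma,\qquad\tau=\sigma t .
\]
For $\alpha>0$, the function $v=x^{-\nu}u$ satisfies
\begin{equation}\label{cg}
v_\tau+v_s=-sv+m\int_s^\infty v(\eta,\tau)\,d\eta,\qquad v(0,\tau)=0.
\end{equation}
For $\alpha<0$, it satisfies $v_\tau-v_s=-sv+m\int_0^sv\,d\eta$. This is the transpose of \eqref{cg}, and the two Dyson--Phillips series are transposes of each other term by term. Thus, if $K(s,s_0,\tau)$ is Green's function of \eqref{cg}, then
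\begin{equation}\label{GK}
G(x,y,t)=\frac\sigma k\,x^{\alpha-1}\begin{cases}K(s,s_0,\tau),&\alpha>0,\\ K(s_0,s,\tau),&-1<\alpha<0.\end{cases}
\end{equation}

Let $H_m(\lambda)=e^{\lambda^2/4}D_m(\lambda)$, where $D_m$ is the parabolic cylinder function. By \cite[Chapter 12]{NIST}, $H_m$ is entire of order at most $2$, and
\begin{equation}\label{H}
H_m''-\lambda H_m'+mH_m=0,\qquad H_m'=mH_{m-1},\qquad H_m(\lambda)\sim\lambda^m,
\end{equation}
where the last relation holds as $\lambda\to\infty$ with $|\arg\lambda|\le5\pi/8$. The differential equation shows that the zeros $\lambda_j$ of $H_m$ are simple.

\begin{theorem}\label{thB}
Let $m>0$ be any real number. For $\tau<s$,
\begin{equation}\label{K1}
K=e^{-s_0\tau-\frac{\tau^2}2}\Bigl[\delta_{s_0+\tau}(s)+m\tau\,{}_1F_1\bigl(m+1;2;\tau(s_0+\tau-s)\bigr)\mathbf 1_{\{s<s_0+\tau\}}\Bigr].
\end{equation}
For $\tau>s$,
\begin{equation}\label{K2}
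K=e^{-\frac{s^2}2}\sum_je^{\lambda_j(\tau-s)}\,\frac{H_m(\lambda_j+s)\,H_m'(\lambda_j+s_0)}{H_m'(\lambda_j)^2},
\end{equation}
where the sum runs over all zeros of $H_m$ and converges absolutely and locally uniformly.
\end{theorem}

Formula \eqref{K1} follows from the computation that gave \eqref{sol1}, with $\mu=q=0$, $\beta=1$ and $n=m$. Formula \eqref{K2} is proved in Appendix \ref{appB}.

\paragraph{Remark.} For $m\in\mathbb N$, $H_m$ is the Hermite polynomial $He_m$, and \eqref{K2} has $m$ terms. This is the case covered by \cite{BPS}, where the same roots enter an auxiliary initial datum from which the solution is then computed. For $m=2$, \eqref{K2} reads
\[
K=\tfrac12e^{-\frac{s^2}2}\bigl[e^{\tau-s}(s^2+2s)(s_0+1)+e^{s-\tau}(s^2-2s)(s_0-1)\bigr].
\]
For every $m$, \eqref{K2} is also the complete large-time expansion of $G$, with the exponents $\sigma\lambda_j$.

\paragraph{Remark.} For growth with $\alpha<0$, the Kummer formula of \cite{BPS} holds up to the blow-up time $\tau=s_0$ of the characteristic. It cannot be continued further, because the lower limit of $\int_0^sv\,d\eta$ moves in the characteristic coordinates. For instance, if $m=1$ and $\tau>s_0$, then $K(s_0,s,\tau)=s_0e^{-s_0^2/2}$, whereas the continued formula gives $\tau e^{\tau^2/2-s_0\tau}$.

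\section{Conclusion}

For $\alpha\neq0$, Green's function of \eqref{gf}--\eqref{pl} has a closed form in $\Omega$ exactly in the families (I)--(IV). For other exponents one must use representations of another kind, such as the Neumann series of \eqref{volt}. In the family (II), the growth problem is now solved for all times and all admissible $\alpha$. For growth in (III) and (IV), we have identified Green's function in $\Omega$ only. In (III), a nonnegative continuation beyond $\Omega$ may fail to exist, see \cite{Es}.

\appendix
\section{Proof of Theorem \ref{thA}(b)}\label{appA}

Throughout, the exponents lie outside (I)--(IV). We shall expand $V$ in a small parameter. A differential equation for $g$ would force all the coefficients into a finitely generated field. Lemma \ref{lmres} produces logarithms of unbounded degree in their Laplace transforms, and Lemma \ref{lmSt} shows that these two properties are incompatible.

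\subsection{A residue}
The Laplace transform of \eqref{model} in $t$ is
\begin{equation}\label{ode}
\beta z^\mu W''+(\beta qz^{\mu-1}+P)W'+nW=0,\qquad P=\lambda+z.
\end{equation}
The Riccati equation for $W'/W$ has the formal solution $\sum_{j\ge0}\beta^j\rho_j$, where
\[
\rho_0=-\frac nP,\qquad \rho_{j+1}=-\frac{z^\mu}P\Bigl(\rho_j'+\frac qz\rho_j+\sum_{i=0}^j\rho_i\rho_{j-i}\Bigr).
\]
By induction, $\rho_j$ is a linear combination of the terms $z^{j(\mu-2)+l-1}P^{-l}$ with $1\le l\le2j+1$. Its residue at $z=-\lambda>0$ is therefore $\pi_j(-\lambda)^{j(\mu-2)}$ for a constant $\pi_j$, and $\pi_0=-n$.

\begin{lemma}\label{lmres}
At least one of $\pi_1,\pi_2,\pi_3$ is nonzero.
\end{lemma}

\begin{proof}
We take $\lambda=-1$, so that $\Res z^bP^{-l-1}=\binom bl$. From
\[
\rho_1=-n(n+1)z^\mu P^{-3}+nqz^{\mu-1}P^{-2}
\]
we get $\pi_1=n(\mu-1)\bigl(q-\frac12(n+1)\mu\bigr)$.

Suppose that $\pi_1=0$. Since $\mu\ne1$, we have $2q=(n+1)\mu$. Then $\mu\neq0$ and $n\neq-1$, as we are not in (II) or (IV). Also $n\ne1$, since $n=1$ would give $q=\mu$, whereas $\mu-q=1-n+1/\alpha$. Put
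\[
S=(2n-1)z^\mu P^{-2}+\tfrac\mu2(1-n)z^{\mu-1}P^{-1}.
\]
Derivatives have no residue, so integration by parts in the recursion gives
\[
\pi_2=\Res\rho_1S,\qquad \pi_3=\Res\bigl(\rho_2S-z^\mu P^{-1}\rho_1^2\bigr).
\]
Hence
\begin{align*}
\pi_2&=n(n+1)\Bigl[-(2n-1)\tbinom{2\mu}4+\tfrac\mu2(3n-2)\tbinom{2\mu-1}3-\tfrac{\mu^2}4(n-1)\tbinom{2\mu-2}2\Bigr]\\
&=\tfrac1{12}\,n(n^2-1)\,\mu(\mu-1)(\mu-2)(2\mu-3).
\end{align*}
This is nonzero unless $\mu=3/2$. In that case
\[
\rho_2=-n(n+1)\Bigl[(2n+3)z^3P^{-5}-\tfrac{9n+15}4z^2P^{-4}+\tfrac{9n+15}{16}zP^{-3}\Bigr].
\]
For $l=0,1,2,3$, the numbers $1024\binom{3/2+l}{3+l}$ are $-64,-40,-28,-21$. They give
\[
\Res\rho_2S=\tfrac3{2048}n^2(n+1)(n-3),\qquad \Res z^{3/2}P^{-1}\rho_1^2=-\tfrac3{2048}n^2(n+1)^2 .
\]
Thus $\pi_3=\frac3{1024}n^2(n^2-1)\ne0$.
\end{proof}

\subsection{Laplace integrals with logarithms}
Let $L=\log(1+1/\ell)$, which is holomorphic off $[-1,0]$, and put
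\[
\mathcal A=\C[\ell,\ell^{-1},(\ell+1)^{-1}],\qquad \mathcal M=e^{-nL}\mathcal A[L].
\]
The \emph{degree} of $\psi\in\mathcal M$ is the degree of $e^{nL}\psi$ in $L$. Define
\[
I[\psi](\tau)=\frac1{2\pi i}\oint_{|\ell|=2}e^{\ell\tau}\psi(\ell)\,d\ell .
\]

We use the following part of Ramis's theorem \cite[Chapter 8]{vdPS}. Let a linear differential equation over $\C(\tau)$ be given, and sum its formal solutions at $\tau=\infty$ on the two sides of a singular direction. The map taking the first sums to the second ones is a unipotent element of the differential Galois group. Consequently, its logarithm is a derivation, vanishing on $\C(\tau)$, of the field generated by the solutions and their derivatives.

\begin{lemma}\label{lmSt}
If $\psi_1,\dots,\psi_J\in\mathcal M$ have degrees less than $N$ and $\psi_*\in\mathcal M$ has degree at least $2N+2$, then $I[\psi_*]\notin\C(I[\psi_1],\dots,I[\psi_J])$.
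\end{lemma}

\begin{proof}
(a) Let $M$ be the operator $L\mapsto L+2\pi i$ on $\mathcal M$. Continuation around $-1$ acts as $M$, and continuation around $0$ as $M^{-1}$. Put $T=1-M^{-1}$ and $T_0=1-e^{2\pi in}$. The operator $T-T_0$ lowers the degree by exactly one and kills the elements of degree zero.

For $\omega\in\{0,-1\}$ and $\operatorname{Im}\tau>0$, let $I_\omega[\psi]$ be the integral of $e^{\ell\tau}\psi/(2\pi i)$ over a positively oriented Hankel loop around the half-line $\omega+i\R_+$. Here $\psi$ is continued from the lower half-plane. By Cauchy's theorem, $I[\psi]=I_0[\psi]+I_{-1}[\psi]$.

The function $\psi$ satisfies a linear differential equation with polynomial coefficients. Integrating by parts, we see that so does $I_\omega[\psi]$. It is the Borel sum of the formal solution obtained by expanding $\psi$ at $\omega$ and integrating term by term, according to the rule
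\[
(\ell-\omega)^b\log^l(\ell-\omega)\ \longmapsto\ e^{\omega\tau}\,\partial_b^l\frac{\tau^{-b-1}}{\Gamma(-b)}.
\]
The zeros of $1/\Gamma$ are simple, so this expression has degree $l$ or $l-1$ in $\log\tau$ when $l\geq1$. It follows that
\begin{equation}\label{nonzero}
I_\omega[\psi]\ne0\quad\text{if $\psi$ has degree at least }1.
\end{equation}

(b) The Borel sums in other directions are obtained by rotating the half-lines. When their direction passes through $\pi$, the loop around $0$ sweeps across $-1$. Its two sides carry $\psi$ and $M^{-1}\psi$. Hence $I_0[\psi]$ changes into $I_0[\psi]+I_{-1}[T\psi]$, while $I_{-1}[\psi]$ is unchanged. When the half-lines are rotated the other way, through the direction $0$, the roles of the two points are exchanged.

Let $\mathcal N$ be the smallest $M$-invariant linear space containing $\psi_1,\dots,\psi_J,\psi_*$. It has finite dimension, so the functions $I_\omega[\psi]$, $\psi\in\mathcal N$, solve a common linear equation. Ramis's theorem gives derivations $\Delta_1,\Delta_2$ (alien derivations, in \'Ecalle's terminology) such that, for $\psi\in\mathcal N$,
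\begin{align*}
\Delta_1I_0[\psi]&=I_{-1}[T\psi],&\Delta_1I_{-1}[\psi]&=0,\\
\Delta_2I_{-1}[\psi]&=I_0[T\psi],&\Delta_2I_0[\psi]&=0.
\end{align*}

(c) The derivation $\Delta_3=\frac12[\Delta_1,\Delta_2]$ sends $I_0[\psi]$ to $-\frac12I_0[T^2\psi]$ and $I_{-1}[\psi]$ to $\frac12I_{-1}[T^2\psi]$. Therefore $(\operatorname{ad}\Delta_3)^j\Delta_1$ sends $I_0[\psi]$ to $I_{-1}[T^{2j+1}\psi]$ and kills $I_{-1}[\psi]$. A linear combination of these derivations is a derivation $\Delta$ with
\[
\Delta I[\psi]=I_{-1}\bigl[T(T+T_0)^N(T-T_0)^N\psi\bigr],\qquad\psi\in\mathcal N.
\]
The factor $(T-T_0)^N$ kills $\psi_1,\dots,\psi_J$, so $\Delta$ vanishes on $\C(I[\psi_1],\dots,I[\psi_J])$. Each of the $2N+1$ factors lowers the degree by at most one. Hence $\Delta I[\psi_*]\ne0$ by \eqref{nonzero}.
\end{proof}

\subsection{Completion of the proof}
We need the following theorem of Hurwitz \cite{Hu}, see also \cite{DL}. Let $f=\sum f_j\ve^j$ be a formal series with coefficients in a field containing $\C$. Suppose that $Q(f,f_\ve,f_{\ve\ve},\dots)=0$ for a nonzero polynomial $Q$ over $\C$. Then there is $J$ such that $f_j\in\C(f_0,\dots,f_J)$ for all $j$. Indeed, for a minimal $Q$ and all large $j$, Hurwitz's recursion expresses $R(j)f_j$ as a polynomial in $f_0,\dots,f_{j-1}$, where $R$ is a fixed nonzero polynomial whose coefficients involve finitely many $f_i$.

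\medskip\noindent
(a) \emph{Reduction to a single equation.} A differentially algebraic function and its derivatives generate a field of finite transcendence degree over $\mathbb Q$. So the function satisfies an autonomous equation with integer coefficients, as observed by Ritt and Gourin \cite{RG}. There are countably many such equations. By analyticity, each of them holds for $V_z$ either throughout $\mathcal D$ or only on a null set. In view of \eqref{gV} and Fubini's theorem, it suffices to exclude the first possibility. Assume that it occurs.

\medskip\noindent
(b) \emph{The partial derivatives of $V$ generate a ring of finite transcendence degree over $\C$.} Call an analytic function on $\mathcal D$ \emph{finite} if it and its $t$-derivatives generate a field of finite transcendence degree over $\C$. Sums and products of finite functions are finite.

Let $F$ be finite. Choose a relation $Q(F,\dots,\partial_t^dF)=0$ of minimal order and then of minimal degree. Differentiating it in $z$ gives a linear differential equation in $t$ for $F_z$. Its coefficients are polynomials in $F,\dots,\partial_t^dF$, and the leading one is nonzero by minimality. Hence $F_z$ is finite, and so is $F_{z_0}$.

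By assumption $V_z$ is finite. Since $n\ne0$, equation \eqref{model} shows that $V$ is finite, and then so are $V_{z_0}$ and $V_{zz_0}$. By \eqref{model} and \eqref{adj}, every partial derivative of $V$ is a linear combination of $t$-derivatives of these four functions, with coefficients in $\C[z^{\pm1},z^{\pm\mu},z_0^{\pm1},z_0^{\pm\mu}]$. This proves the claim.

\medskip\noindent
(c) \emph{A small parameter.} We keep $\mu,q,n$ fixed, display the dependence of $V$ on $\beta$, and define
\[
f(w,\tau,\ve)=e^{\tau/\ve}\,V(1+\ve w,1,\tau/\ve;\ve^3).
\]
This function solves
\begin{equation}\label{scaled}
f_{w\tau}+wf_w+nf=-\ve(1+\ve w)^\mu f_{ww}-q\ve^2(1+\ve w)^{\mu-1}f_w,
\end{equation}
with $f=1$ for $\tau=0$, and with
\begin{equation}\label{scdata}
f=(1+\ve w)^{\mu-q}e^{-\int_0^\tau w}\quad\text{on the curve}\quad \dot w=\ve(1+\ve w)^\mu,\ w(0)=0.
\end{equation}
All these data are analytic at $\ve=0$. By the argument of Lemma \ref{lmV}, $f$ is analytic for $(w,\tau)$ in any bounded complex set and small $|\ve|$. Thus $f=\sum_jf_j(w,\tau)\ve^j$ with entire $f_j$.

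Problem \eqref{model}--\eqref{data} has the scaling symmetry
\[
V(z,z_0,t;\beta')=V(cz,cz_0,t/c;c^{2-\mu}\beta'),\qquad c>0.
\]
Let $\ve$ and $\tau$ be small and of the same sign as $\beta$. Since $\mu\neq2$, we may take $c=(\beta/\ve^3)^{1/(2-\mu)}$, which gives
\[
f(1,\tau,\ve)=e^{\tau/\ve}\,V\bigl(c(1+\ve),c,\tau/(c\ve);\beta\bigr).
\]
All $\ve$-derivatives of this function lie in the ring generated by $\ve^{\pm1}$, $c^{\pm1}$, $\tau$, $e^{\tau/\ve}$ and the partial derivatives of $V$ evaluated at this point. Substitution preserves algebraic relations, so by (b) this ring has finite transcendence degree. Hence $f(1,\tau,\ve)$ and its $\ve$-derivatives are algebraically dependent over $\C$. By Hurwitz's theorem, there is $J$ such that
\begin{equation}\label{fg}
f_j(1,\cdot)\in\C\bigl(f_0(1,\cdot),\dots,f_J(1,\cdot)\bigr)\quad\text{for all }j.
\end{equation}

\medskip\noindent
(d) \emph{The coefficients.} We first show, by induction on $j$, that all $\partial_w^if_j(0,\tau)$ are polynomials in $\tau$. The curve and the datum in \eqref{scdata} are power series in $\ve$ with coefficients polynomial in $\tau$, and $w=O(\ve)$ on the curve. Expanding \eqref{scdata} thus expresses $f_j(0,\tau)$ polynomially through $\tau$ and the $\partial_w^if_{j'}(0,\tau)$ with $j'<j$. In particular, $f_0(0,\tau)=1$. Next, differentiating \eqref{scaled} $i$ times at $w=0$ expresses $\partial_\tau\partial_w^{i+1}f_j+(i+n)\partial_w^if_j$ through the same earlier quantities. Induction on $i$ completes the step.

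Now apply the formal Laplace transform $\tau^i\mapsto i!\,\ell^{-i-1}$, denoted by a hat. By the above, $\hat f|_{w=0}=\ell^{-1}+O(\ve)$ has coefficients in $\C[\ell^{-1}]$. Since $f_w=0$ at $\tau=0$, the series $\hat f$ solves \eqref{ode} with
\[
z=1+\ve w,\qquad\lambda=\ve\ell-1,\qquad\beta=\ve^3.
\]
At each order in $\ve$ this is a first-order equation in $w$, so $\hat f$ is determined by its value at $w=0$. Hence
\[
\hat f|_{w=1}=\hat f|_{w=0}\,\exp\int_0^1\varrho\,dw,\qquad \varrho=\sum_{j\ge0}\ve^{3j+1}\rho_j .
\]
We have $P=\ve(\ell+w)$, and the pole of $\rho_j$ has order at most $2j+1$. So the $j$th term of $\varrho$ is $O(\ve^j)$. Consequently $\varrho=-n/(\ell+w)+O(\ve)$ is a power series in $\ve$ with coefficients in $\C[w,(\ell+w)^{-1}]$. Its residue at $w=-\ell$ is
\[
\Pi=\sum_{j\ge0}\pi_j\ve^{3j}(1-\ve\ell)^{j(\mu-2)}=-n+\pi_\kappa\ve^{3\kappa}+O(\ve^{3\kappa+1}),
\]
where $\kappa\geq1$ is the first index with $\pi_\kappa\ne0$. Such an index exists by Lemma \ref{lmres}. Partial fractions give $\int_0^1\varrho\,dw-\Pi L\in\ve\mathcal A[[\ve]]$. Therefore
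\[
\hat f|_{w=1}=U\,e^{-nL}e^{(\Pi+n)L},\qquad U\in\ell^{-1}+\ve\mathcal A[[\ve]].
\]

It follows that the coefficient $\psi_j$ of $\ve^j$ in this series lies in $\mathcal M$. It is holomorphic at $\ell=\infty$, so $f_j(1,\cdot)=I[\psi_j]$. For $j=3\kappa l$, its degree is exactly $l$, with the leading coefficient $\pi_\kappa^l/(l!\,\ell)$. For large $l$, Lemma \ref{lmSt} contradicts \eqref{fg}. \qed

\section{Proof of \eqref{K2}}\label{appB}

(a) \emph{The Laplace transform.} The weight $\omega(s)=(1+s)^m$ satisfies
\[
\omega'-s\omega+m\int_0^s\omega\,d\eta\le(m+1)\omega .
\]
Induction on the partial sums of the Dyson--Phillips series gives $\int\omega K\,ds\le e^{(m+1)\tau}\omega(s_0)$. Fix $c>m+1$ such that $H_m$ has no zeros with $\Rea\lambda\ge c$, which is possible by \eqref{H}. For $\Rea\lambda\geq c$, the Laplace transform $\hat K$ in $\tau$ belongs to $L^1(\omega\,ds)$. By Duhamel's formula, $\hat K=e^{-\lambda s-s^2/2}w(s)$, where
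\[
w(s)=e^{\lambda s_0+s_0^2/2}\mathbf 1_{\{s>s_0\}}+m\int_0^se^{\lambda\xi+\xi^2/2}\int_\xi^\infty\hat K(\eta)\,d\eta\,d\xi .
\]
Thus $w(0)=0$, $w$ jumps by $e^{\lambda s_0+s_0^2/2}$ at $s_0$, and the one-sided derivatives at $s_0$ agree. For $s\ne s_0$,
\begin{equation}\label{weber}
w''-(\lambda+s)w'+mw=0 .
\end{equation}

Let $Y(s,\lambda)$ solve \eqref{weber} with $Y(0)=0$ and $Y'(0)=1$. It is entire in $\lambda$. By \eqref{H}, another solution is $h(s,\lambda)=H_m(\lambda+s)/H_m(\lambda)$, and
\[
Y'h-Yh'=e^{\lambda s+s^2/2}.
\]
As $s\to\infty$, a solution not proportional to $h$ is asymptotic to a nonzero multiple of $s^{-m-1}e^{\lambda s+s^2/2}$. This is incompatible with $\hat K\in L^1(\omega\,ds)$. So $w$ is a multiple of $Y$ for $s<s_0$ and of $h$ for $s>s_0$. Matching at $s_0$ yields
\begin{equation}\label{res}
w=\begin{cases}Y(s,\lambda)\,h'(s_0,\lambda),&s<s_0,\\ Y'(s_0,\lambda)\,h(s,\lambda),&s>s_0.\end{cases}
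\end{equation}

This function is meromorphic in $\lambda$, with at most simple poles at the $\lambda_j$. Both sides of the identity $H_m(\lambda_j+s)=H_m'(\lambda_j)Y(s,\lambda_j)$ solve \eqref{weber} with the same initial data, so the identity holds. Hence the residue of $h$ at $\lambda_j$ is $Y(s,\lambda_j)$. In both cases of \eqref{res}, the residue of $w$ is therefore
\begin{equation}\label{resid}
Y(s,\lambda_j)\,Y'(s_0,\lambda_j)=\frac{H_m(\lambda_j+s)\,H_m'(\lambda_j+s_0)}{H_m'(\lambda_j)^2}.
\end{equation}

\medskip\noindent
(b) \emph{Estimates.} Every solution $F$ of \eqref{weber} satisfies
\[
F'(s)=e^{\lambda s+s^2/2}F'(0)-m\int_0^se^{\lambda(s-\xi)+(s^2-\xi^2)/2}F(\xi)\,d\xi .
\]
By Gronwall's lemma, $|F|+|F'|\le C(|F(0)|+|F'(0)|)$, uniformly for $\Rea\lambda\le c$ and bounded $s\geq0$. Thus the residues \eqref{resid} are bounded uniformly in $j$, and \eqref{res} satisfies
\begin{equation}\label{bound}
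|w|\le C\bigl(1+|H_m'(\lambda)/H_m(\lambda)|\bigr),\qquad\Rea\lambda\le c .
\end{equation}

Since $H_m$ has order at most $2$, we have $\sum_{\lambda_j\ne0}|\lambda_j|^{-3}<\infty$. So there are circles $|\lambda|=R_l\to\infty$ that avoid all the discs $|\lambda-\lambda_j|<|\lambda_j|^{-3}$, $\lambda_j\neq0$. Hadamard's factorization shows that $H_m'/H_m$ is bounded by a fixed power of $R_l$ on these circles. By \eqref{H}, it is also bounded on the line $\Rea\lambda=c$.

\medskip\noindent
(c) \emph{Inversion.} Fix $s\ne s_0$, let $\varphi\in C_c^\infty(s,\infty)$, and put $\Phi(\lambda)=\int e^{\lambda(\tau-s)}\varphi(\tau)\,d\tau$. In the half-plane $\Rea\lambda\le c$, the function $\Phi$ decays faster than any power of $|\lambda|$. By the Laplace inversion formula,
\[
\int K\varphi\,d\tau=\frac{e^{-s^2/2}}{2\pi i}\int_{\Rea\lambda=c}w\,\Phi\,d\lambda .
\]
We close the contour to the left along the circles $|\lambda|=R_l$. By \eqref{bound}, the contributions of the arcs tend to zero. The residues \eqref{resid} then give \eqref{K2}, tested against $\varphi$.

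Finally, by \eqref{H}, all but finitely many zeros satisfy $|\arg\lambda_j|>5\pi/8$, and hence $\Rea\lambda_j\le-|\lambda_j|/3$. Together with the boundedness of \eqref{resid} and the convergence of $\sum_{\lambda_j\neq0}|\lambda_j|^{-3}$, this shows that \eqref{K2} converges absolutely and locally uniformly for $\tau>s$. \qed

\end{document}
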